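\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}
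\DeclareMathOperator{\cdvc}{\underline{\underline{cd}}}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Virtually abelian dimension for Coxeter groups]{Virtually cyclic and virtually abelian dimension for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finitely generated Coxeter group and let $k\geq 1$. We compute, from the Coxeter diagram, the Bredon dimension of $W$ for the family of virtually abelian subgroups of rank at most $k$. It never exceeds $\vcd(W)+k$, so the inequalities of L\"uck and Weiermann hold for all Coxeter groups. The proof uses parabolic closures, algebraic push-out constructions, and a computation of Bredon cohomology in the top degree.
\end{abstract}

\maketitle

\section{Introduction}

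A \emph{family} in a group $G$ is a nonempty set $\cF$ of subgroups that contains all conjugates and all subgroups of its members. A model for $E_\cF G$ is a $G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup lies in $\cF$, and empty otherwise. The least dimension of a model is the geometric dimension $\gd_\cF(G)$. Its algebraic counterpart is the Bredon cohomological dimension $\cd_\cF(G)$.

We write $\cF_k$ for the family of subgroups that are virtually $\Z^j$ for some $j\leq k$. Thus $\cF_0$ consists of the finite subgroups and $\cF_1$ of the virtually cyclic ones. These two families appear in the Baum--Connes and Farrell--Jones conjectures, and we abbreviate $\gdfin=\gd_{\cF_0}$, $\gdvc=\gd_{\cF_1}$ and $\cdvc=\cd_{\cF_1}$. L\"uck and Weiermann \cite{LW12} asked which countable groups satisfy
\begin{equation}\label{eq:LW}
\gdfin(G)-1\leq \gdvc(G)\leq \gdfin(G)+1 .
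\end{equation}
The first inequality always holds. The second fails for some integral linear groups \cite{DP14}.

This paper deals with a Coxeter system $(W,S)$, where $S$ is always finite. The dimension of $W$ for $\cF_0$ has long been understood (see \cite{Be93} and \cite{PP20}). For $k\geq1$, the results of L\"uck \cite{Lu09} and Prytu{\l}a \cite{Pr21} on CAT(0) groups give upper bounds in terms of the dimension of the Davis complex. That dimension can exceed $\gdfin(W)$ by any amount, so these bounds do not decide \eqref{eq:LW}. Sharper results are known when $W$ is hyperbolic \cite{JPL06,FL14} or virtually abelian \cite{LW12,CMNP17,LA24}. We compute $\cd_{\cF_k}(W)$ for every $W$ and every $k$.

For $T\subseteq S$, let $W_T$ be the subgroup generated by $T$, and let $T^\perp$ be the set of generators outside $T$ that commute with all of $T$. Each connected component of the Coxeter diagram of $T$ is spherical, affine, or neither. In the last case we call it \emph{indefinite}. We say that $T$ is \emph{essential} if it has no spherical component, and we put
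\[
\rho(T)=\#\{\text{indefinite components of }T\}+\sum_{I\text{ affine component of }T}(|I|-1).
\]
Let $L_i(T)$ be the simplicial complex whose simplices are the subsets $U\subseteq T$ with no indefinite component and with $\rho(U)\leq i$. Set
\[
\lambda_i(T)=\max\{n\mid \widetilde H^{n-1}(\lk(U,L_i(T));\Z)\neq 0\text{ for some }U\in L_i(T)\}.
\]
Here $U$ may be empty, and $\widetilde H^{-1}(\emptyset;\Z)=\Z$. The complex $L_0(T)$ is the usual nerve, and $\lambda_0(T)=\vcd(W_T)$ \cite[Corollary 1.7]{PP20}. Finally, call $J\subseteq S$ \emph{$k$-admissible} if it is essential, and either $\rho(J)>k$ or $J$ has no affine component. The empty set is $k$-admissible, and $\emptyset^\perp=S$.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system and let $k\geq 1$. Then $\cd_{\cF_k}(W)$ is the maximum, over all $k$-admissible $J\subseteq S$, of the following numbers:
\begin{enumerate}
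\item $d_k(J)=2\rho(J)+\lambda_{k-\rho(J)}(J^\perp)$ if $\rho(J)\leq k$;
\item $d_k(J)=\rho(J)+k+\lambda_0(J^\perp)$ if $\rho(J)>k$.
\end{enumerate}
The geometric dimension $\gd_{\cF_k}(W)$ equals this maximum, unless the maximum is $2$, in which case it is $2$ or $3$.
\end{theorem}

The exception is needed, since Fluch and Leary \cite{FL14} found Coxeter groups with $\cdvc(W)=2$ and $\gdvc(W)=3$. We do not determine which Coxeter groups behave in this way. For $k\geq|S|$ the family $\cF_k$ consists of all amenable subgroups of $W$ (Remark \ref{rem:amenable}), so the theorem covers that family as well.

The dimension stays within $k$ of the dimension for finite subgroups. This answers the question of L\"uck and Weiermann for Coxeter groups.

\begin{corollary}\label{cor:bounds}
For every Coxeter group $W$ and every $k\geq 1$,
\[
\gdfin(W)-k\leq\gd_{\cF_k}(W)\leq\vcd(W)+k\leq \gdfin(W)+k .
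\]
In particular, $W$ satisfies \eqref{eq:LW}.
\end{corollary}

For virtually cyclic subgroups we can say which of the three possible values is taken. Table \ref{table} shows that all three occur.

\begin{corollary}\label{cor:vc}
Let $n=\vcd(W)$. Let $m$ be the largest value of $\rho(J)+\vcd(W_{J^\perp})$ over the nonempty essential $J\subseteq S$ for which $W_J$ is not infinite dihedral, with $m=-\infty$ if there is no such $J$. Then $\cdvc(W)=\max\{\lambda_1(S),m+1\}$, and:
\begin{enumerate}
\item $\cdvc(W)=n+1$ if and only if $m=n$ or $\lambda_1(S)=n+1$;
\item $\cdvc(W)=n-1$ if and only if $m\leq n-2$ and $\lambda_1(S)\leq n-1$;
\item $\cdvc(W)=n$ otherwise.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:main} relies on Krammer's description of the abelian subgroups of Coxeter groups \cite{Kr09}, on the dimension formula of Petrosyan and Prytu{\l}a for simple complexes of groups \cite{PP20}, and on an algebraic form of the push-outs of \cite{LO07} and \cite{LW12}. We split $\cF_k$ into pieces according to parabolic closures. All parabolic subgroups that lie in $\cF_k$ are kept in a single piece, because their contributions can cancel one another. We then show that no cancellation occurs in the top degree between different pieces.

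Section \ref{sec:prelim} fixes our conventions on Bredon modules, and Section \ref{sec:coxeter} collects what we need about Coxeter groups. Section \ref{sec:pushout} contains the general constructions that give upper and lower bounds. We then treat the two basic cases: parabolic subgroups in Section \ref{sec:parabolic}, and subgroups lying in no proper parabolic subgroup in Section \ref{sec:full}. Section \ref{sec:reduction} reduces the general case to these two and proves the upper bound. The matching lower bound is obtained in Section \ref{sec:bredon}, and the results above are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric and cohomological dimension}
Let $\cO G$ be the category of all homogeneous $G$-sets $G/H$ and $G$-maps. An \emph{$\cO G$-module} is a contravariant functor from $\cO G$ to abelian groups. The free modules are the direct sums of functors $G/H\mapsto\Z[(G/K)^H]$. We write $\pd$ for projective dimension.

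For a family $\cF$, let $\Z[\cF]$ be the module that is constant with value $\Z$ on $\cF$ and zero elsewhere. The cellular chain complexes of the fixed sets of $E_\cF G$ form a free resolution of $\Z[\cF]$. Hence $\Ext^*(\Z[\cF],M)$ is the Bredon cohomology of $E_\cF G$ with coefficients in $M$, and $\cd_\cF(G)=\pd\Z[\cF]$. For the constant module $M=\Z$ we get the ordinary cohomology of $E_\cF G/G$.

\begin{lemma}\label{lem:basic}
Let $\cF$ be a family in $G$.
\begin{enumerate}
\item If $H\leq G$, then $\cd_{\cF\cap H}(H)\leq\cd_\cF(G)$.
\item $\cd_\cF(G)\leq\gd_\cF(G)\leq\max\{3,\cd_\cF(G)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $H$ is exact and preserves free modules, which gives (1). For (2) see \cite{LM00}.
\end{proof}

\subsection{Convex sets of subgroups}
A set $\cS$ of subgroups of $G$ is \emph{convex} if it is closed under conjugation, and $H\leq K\leq H'$ with $H,H'\in\cS$ implies $K\in\cS$. Such a set defines a module $\Z[\cS]$. Its value is $\Z$ on $\cS$ and $0$ elsewhere, and all maps between nonzero values are identities. For every family $\cF$ there is an exact sequence
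\begin{equation}\label{eq:ses}
0\to\Z[\cS\cap\cF]\to\Z[\cS]\to\Z[\cS\setminus\cF]\to0 .
\end{equation}

\begin{lemma}\label{lem:filter}
Let $\tau$ be a conjugation invariant, order preserving map from a convex set $\cS$ to a finite poset. Then the fibers of $\tau$ are convex, and $\pd\Z[\cS]\leq\max_J\pd\Z[\tau^{-1}(J)]$.
\end{lemma}

\begin{proof}
The first claim is clear. Extend the partial order to a total one. The preimages of the initial segments give a filtration of $\Z[\cS]$ by submodules, with quotients $\Z[\tau^{-1}(J)]$.
\end{proof}

\section{Coxeter groups and parabolic subgroups}\label{sec:coxeter}

General references for this section are \cite{Da08} and \cite{Kr09}.

\subsection{Parabolic closures}
A \emph{parabolic subgroup} is a conjugate of some $W_T$. We use the following standard facts.
\begin{itemize}
\item Every $H\leq W$ lies in a smallest parabolic subgroup $\Pc(H)$, which is finite if $H$ is finite.
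\item A parabolic subgroup of $W$ contained in $W_U$ is conjugate, within $W_U$, to $W_T$ for some $T\subseteq U$. So for $H\leq W_U$ we may compute $\Pc(H)$ in $W_U$. If $U$ is a disjoint union of commuting subsets, then $\Pc(H)$ is the product of the parabolic closures of the projections of $H$.
\item If $I$ is irreducible affine, then $W_I$ is virtually $\Z^{|I|-1}$ and its proper parabolic subgroups are finite. If $I$ is indefinite, then $W_I$ contains a free group of rank two \cite{dlH87}. Hence $U\in L_i(S)$ if and only if $W_U\in\cF_i$.
\end{itemize}
A subgroup $H\leq W_T$ is \emph{full} in $W_T$ if $\Pc(H)=W_T$. An element is full if it generates a full subgroup.

\begin{theorem}[Deodhar \cite{De82}; see also {\cite[Section 3.1]{Kr09}}]\label{thm:deodhar}
Let $J$ be essential. If $wW_Jw^{-1}=W_T$ with $T\subseteq S$, then $T=J$ and $w\in W_J\times W_{J^\perp}$.
\end{theorem}

Let $T^\infty$ denote the union of the non-spherical components of $T$.

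\begin{lemma}\label{lem:conj}
The following hold.
\begin{enumerate}
\item If $J$ is essential and $w^{-1}W_Jw\leq W_U$, then $J\subseteq U$ and $w\in W_{J^\perp}W_U$.
\item If $gW_Tg^{-1}=hW_Uh^{-1}$, then $T^\infty=U^\infty$, and $gW_Jg^{-1}=hW_Jh^{-1}$ for every union $J$ of components of $T^\infty$.
\item Let $I$ be irreducible and not spherical. A subgroup of finite index in a full subgroup of $W_I$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $w^{-1}W_Jw=uW_Tu^{-1}$ with $u\in W_U$ and $T\subseteq U$. By Theorem \ref{thm:deodhar}, $T=J$ and $wu\in W_{J^\perp}W_J$.

(2) Put $w=g^{-1}h$. By (1) we have $T^\infty\subseteq U$, so $T^\infty\subseteq U^\infty$, and equality holds by symmetry. Also $w\in W_{J^\perp}W_U$, and both factors normalize $W_J$.

(3) We may take $S=I$. Let $H$ be full and let $H_0$ have finite index in $H$. We may assume that $H_0$ is normal. It is infinite, so $\Pc(H_0)=gW_Tg^{-1}$ with $J=T^\infty\neq\emptyset$. By (2), $H$ normalizes $gW_Jg^{-1}$, so $g^{-1}Hg\leq W_{J\cup J^\perp}$. Since $H$ is full, $J\cup J^\perp=I$. Since $I$ is irreducible, $J=I$.
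\end{proof}

\subsection{Abelian subgroups}
By Moussong's theorem, the Davis complex of $W$ is CAT(0) \cite[Chapter 12]{Da08}. Hence the virtually abelian subgroups of $W$ are finitely generated and satisfy the ascending chain condition \cite[II.7.5, II.7.6]{BH99}.

\begin{theorem}[Krammer {\cite[Corollary 6.3.10 and Theorem 6.8.2]{Kr09}}]\label{thm:krammer}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}
\item If $I$ is indefinite and $w\in W_I$ is full, then $\langle w\rangle$ has finite index in its centralizer in $W_I$.
\item Every free abelian subgroup of $W$ has a subgroup of finite index that is conjugate into a product $\prod_jA_j$. Here the $I_j$ are the components of an essential set, and $A_j\leq W_{I_j}$ is the translation subgroup if $I_j$ is affine and is infinite cyclic otherwise.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:hull}
Let $I$ be irreducible and not spherical, and let $H\leq W_I$ be full and virtually abelian. Then $H$ lies in a unique maximal virtually abelian subgroup $E$ of $W_I$. The group $E$ is virtually $\Z^{\rho(I)}$ and is its own normalizer in $W_I$. A subgroup of $E$ is full if and only if it is infinite.
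\end{lemma}

\begin{proof}
If $I$ is affine, take $E=W_I$. Let $I$ be indefinite. By Lemma \ref{lem:conj}(3) and Theorem \ref{thm:krammer}(2), applied to $W_I$, every full virtually abelian subgroup is infinite and virtually cyclic. All its infinite subgroups are then full. Two virtually abelian subgroups containing $H$ therefore share a full cyclic subgroup that is normal in both. Its normalizer is virtually cyclic by Theorem \ref{thm:krammer}(1), and contains both subgroups. Together with the ascending chain condition, this gives the existence and uniqueness of $E$. The normalizer of $E$ normalizes a characteristic infinite cyclic subgroup of $E$. So it is virtually cyclic, and equals $E$.
\end{proof}

An indefinite set is \emph{minimal} if it has no proper indefinite subset.

\begin{lemma}\label{lem:commutator}
Let $I$ be minimal indefinite. Then $W_I$ contains a free group $\Phi$ of rank two with a maximal cyclic subgroup $C$ that is full in $W_I$ and lies in $[\Phi,\Phi]$.
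\end{lemma}

\begin{proof}
Let $\Phi$ be any free subgroup of rank two. Each proper standard parabolic subgroup of $W_I$ is a product of finite and affine groups. A translation of an irreducible affine $W_U$ is unipotent in the geometric representation $\R^I$, since it acts trivially on $\R^I/\R^U$, on the radical of $\R^U$, and on $\R^U$ modulo its radical. So there is $N\geq1$ with $(g^N-1)^{|I|}=0$ for every $g\in W_I$ that is not full.

Suppose that no element of $[\Phi,\Phi]$ is full. Then this identity holds on the Zariski closure of $[\Phi,\Phi]$. The characteristic polynomial takes finitely many values there, so the identity component is unipotent. This makes $[\Phi,\Phi]$ virtually nilpotent, which is absurd. Let $C$ be the maximal cyclic subgroup of $\Phi$ containing a full element of $[\Phi,\Phi]$. Since $\Phi/[\Phi,\Phi]$ is torsion-free, $C\leq[\Phi,\Phi]$.
\end{proof}

\begin{remark}\label{rem:amenable}
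An amenable subgroup of $W$ is virtually solvable by the Tits alternative, and hence virtually abelian \cite[II.7.8]{BH99}. Its rank is at most $|S|$ by Theorem \ref{thm:krammer}(2).
\end{remark}

\section{Push-out and product constructions}\label{sec:pushout}

The first lemma describes, at the level of modules, the cofibers of the push-outs of Lafont--Ortiz \cite{LO07} and L\"uck--Weiermann \cite{LW12}.

\begin{lemma}\label{lem:induce}
Let $\cS$ be a convex set of subgroups of $G$. Let $\sigma$ be an equivariant map from $\cS$ to a $G$-set $\Omega$, with $\sigma(H)=\sigma(K)$ whenever $H\leq K$ both lie in $\cS$. Then $\sigma^{-1}(\omega)$ is a convex set of subgroups of the stabilizer $G_\omega$, and
\[
\Z[\cS]\cong\bigoplus_{\omega}\Ind_{G_\omega}^G\Z[\sigma^{-1}(\omega)],
\]
where $\omega$ runs over representatives of the orbits. In particular $\pd\Z[\cS]\leq\sup_\omega\pd\Z[\sigma^{-1}(\omega)]$, where the terms on the right are computed over $\cO G_\omega$.
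\end{lemma}

\begin{proof}
Each $H\in\cS$ normalizes itself and so fixes $\sigma(H)$. This gives the first claim. Induction from a subgroup $N$ is given by
\[
(\Ind_N^GM)(G/H)=\bigoplus_{gN\in(G/N)^H}M(N/g^{-1}Hg).
\]
It is exact and preserves free modules. For $N=G_\omega$ and $M=\Z[\sigma^{-1}(\omega)]$, the summand indexed by $gN$ is nonzero exactly when $H\in\cS$ and $\sigma(H)=g\omega$. So the direct sum over $\omega$ has a single nonzero summand at each $H\in\cS$, and none at other subgroups. Nested members of $\cS$ have the same index, so the structure maps agree with those of $\Z[\cS]$.
\end{proof}

Now let $G=A\times B$, with projections $p_A$ and $p_B$. For convex sets $\cS$ in $A$ and $\cS'$ in $B$, put
\[
\cS\times\cS'=\{H\leq A\times B\mid p_A(H)\in\cS,\ p_B(H)\in\cS'\}.
\]
If $\cS$ and $\cS'$ are families, then so is $\cS\times\cS'$, and a product of models is a model.

\begin{lemma}\label{lem:product}
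We have $\pd\Z[\cS\times\cS']\leq\pd\Z[\cS]+\pd\Z[\cS']$.
\end{lemma}

\begin{proof}
Define $(M\boxtimes M')(G/H)=M(A/p_AH)\otimes M'(B/p_BH)$. This takes the free modules on $A/K$ and $B/K'$ to the free module on $G/(K\times K')$. Also $\Z[\cS]\boxtimes\Z[\cS']=\Z[\cS\times\cS']$. All values involved are free abelian, so the product of two projective resolutions is a projective resolution.
\end{proof}

Our lower bounds come from the next proposition.

\begin{proposition}\label{prop:lower}
Let $\cH_0\subseteq\cH$ be families in $A$ with models $X_0\subseteq X$. Suppose that there are classes $u\in H^m(X/A,X_0/A;\Z)$ and $\alpha\in H_m(X/A;\Z)$ with $u(\alpha)=1$. Let $\cP$ be a family in $B$ and put $\cS=(\cH\setminus\cH_0)\times\cP$. Let $\cG$ be a family in $A\times B$ such that $\cH\times\cP\subseteq\cG$ and $\cG\setminus\cS$ is a family. Then
\[
\cd_\cG(A\times B)\geq m+\cd_\cP(B).
\]
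\end{proposition}

\begin{proof}
Let $Y$ be a model for $E_\cP B$, and let $v$ be a nonzero Bredon cohomology class of $Y$ of degree $n$, with coefficients in some module $M$. Define $M'(G/H)=M(B/p_BH)$. Comparing cells identifies the Bredon cochain complex of $X\times Y$ with coefficients in $M'$ with
\[
\Hom\bigl(C_*(X/A),C^*_B(Y;M)\bigr),
\]
where $C^*_B(Y;M)$ is the Bredon cochain complex of $Y$. The same holds relative to $X_0\times Y$. The chain complex of the pair $(X\times Y,X_0\times Y)$ is a free resolution of $\Z[\cS]$. So we obtain a class $u\times v\in\Ext^{m+n}(\Z[\cS],M')$. Its image in $\Ext^{m+n}(\Z[\cH\times\cP],M')$ is nonzero, because evaluating it on $\alpha$ gives $\pm v$.

By the hypotheses on $\cG$, the projection $\Z[\cH\times\cP]\to\Z[\cS]$ factors through $\Z[\cG]$. Hence $\Ext^{m+n}(\Z[\cG],M')\neq0$.
\end{proof}

\section{The parabolic case}\label{sec:parabolic}

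For $T\subseteq S$ and $i\geq0$, let $\cP_i(T)$ be the family of subgroups $H\leq W_T$ with $\Pc(H)\in\cF_i$. It is generated by the groups $W_U$ with $U\in L_i(T)$, and $\cP_0(T)$ is the family of finite subgroups.

A simple complex of groups is \emph{thin} if no structure map between distinct local groups is an isomorphism. We use the following result.

\begin{theorem}[Petrosyan--Prytu{\l}a {\cite[Theorem 1.6]{PP20}}]\label{thm:PP}
Let $G$ be the direct limit of a strictly developable, thin, simple complex of groups over a finite poset $Q$, and let $\cF$ be the family generated by the local groups. Suppose that the standard development is a model for $E_\cF G$. Then
\[
\cd_\cF(G)=\max\{n\mid\widetilde H^{n-1}(|Q_{>q}|;\Z)\neq0\text{ for some }q\in Q\},
\]
and $\gd_\cF(G)=\cd_\cF(G)$ unless $\cd_\cF(G)=2$.
\end{theorem}

\begin{proposition}\label{prop:parabolic}
We have $\cd_{\cP_i(T)}(W_T)=\lambda_i(T)$. This is also the geometric dimension unless $\lambda_i(T)=2$. Moreover, $\lambda_i(T)\leq\lambda_i(T')$ whenever $T\subseteq T'$.
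\end{proposition}

\begin{proof}
The last claim follows from the first and Lemma \ref{lem:basic}(1). For the others we may assume $T=S$. The groups $W_U$, $U\in L_i(S)$, form a thin simple complex of groups. Its direct limit is $W$, since $L_i(S)$ contains every spherical subset. The standard development $D_i(S)$ is the realization of the poset of cosets $wW_U$, and the poset of simplices strictly containing $U$ realizes the link of $U$. By Theorem \ref{thm:PP}, it suffices to show that $D_i(S)^H$ is contractible for $H\in\cP_i(S)$.

Suppose first that $H$ is finite. The subcomplex $D_0(S)$ is the Davis complex, so $D_0(S)^H$ is contractible. Let $wW_U$ be a vertex of $D_i(S)^H$. The vertices of $D_0(S)^H$ below it span a copy of the fixed set of $w^{-1}Hw$ in the Davis complex of $W_U$, which is contractible too. By Quillen's fiber lemma \cite[Proposition 1.6]{Qu78}, the inclusion $D_0(S)^H\subseteq D_i(S)^H$ is a homotopy equivalence.

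In general, all stabilizers are parabolic, so we may replace $H$ by $\Pc(H)$. After conjugating, $H=W_J\times H_0$, where all components of $J$ are affine and $H_0\leq W_{J^\perp}$ is finite. By Lemma \ref{lem:conj}(1), the vertices fixed by $W_J$ are the cosets $wW_U$ with $J\subseteq U$ and $w\in W_{J^\perp}$. For such $U$, each component of $J$ is a component of $U$, because proper subsets of spherical or affine components are spherical. Thus $U=J\cup U'$ with $U'\in L_{i-\rho(J)}(J^\perp)$. The map $wW_{U'}\mapsto wW_{J\cup U'}$ is therefore a $W_{J^\perp}$-equivariant isomorphism
\[
D_{i-\rho(J)}(J^\perp)\to D_i(S)^{W_J}.
\]
The finite case, applied to $H_0$, finishes the proof.
\end{proof}

\section{The case of full subgroups}\label{sec:full}

From now on $k\geq1$ is fixed. For an essential set $J$, let $\cU_J$ be the convex set of full subgroups of $W_J$ that lie in $\cF_k$, and put $c(J)=\min\{k,\rho(J)\}$. The two cases of Theorem \ref{thm:main} can then be written together as
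\[
d_k(J)=\rho(J)+c(J)+\lambda_{k-c(J)}(J^\perp).
\]

\subsection{An upper bound}
We begin with virtually abelian groups. The induction on the rank is that of \cite{CMNP17}.

\begin{lemma}\label{lem:abelian}
Let $E$ be virtually $\Z^\rho$. Let $\cS\subseteq\cF_j$ be a convex set of subgroups of $E$ that is closed under commensurability. Then $\pd\Z[\cS]\leq\rho+j$.
\end{lemma}

\begin{proof}
We use induction on $j$, with $\cF_{-1}$ empty. By \eqref{eq:ses} we may assume that all members of $\cS$ have rank exactly $j$. Let $\Lambda\cong\Z^\rho$ be normal of finite index in $E$, and put $V(H)=(H\cap\Lambda)\otimes\Q$. Apply Lemma \ref{lem:induce} to the map $H\mapsto V(H)$. All stabilizers contain $\Lambda$, so we are reduced to the case where $\cS=\{H\mid V(H)=V\}$ for an $E$-invariant subspace $V$.

The family $\cV=\{H\mid V(H)\subseteq V\}$ consists of the subgroups with finite image in $E/(\Lambda\cap V)$. This quotient is virtually $\Z^{\rho-j}$, so $\R^{\rho-j}$ is a model for $E_\cV E$. By induction $\pd\Z[\cV\cap\cF_{j-1}]\leq\rho+j-1$. Since $\Z[\cS]=\Z[\cV]/\Z[\cV\cap\cF_{j-1}]$, the lemma follows.
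\end{proof}

\begin{proposition}\label{prop:fullupper}
For every essential $J$ we have $\pd\Z[\cU_J]\leq\rho(J)+c(J)$.
\end{proposition}

\begin{proof}
Let $I_1,\dots,I_r$ be the components of $J$. If $H\in\cU_J$, then its projection to $W_{I_j}$ is full, and lies in a unique maximal virtually abelian subgroup $E_j$ by Lemma \ref{lem:hull}. The map $H\mapsto E=\prod_jE_j$ satisfies the hypotheses of Lemma \ref{lem:induce}. The stabilizer of $E$ under conjugation is $E$, which is virtually $\Z^{\rho(J)}$. The fiber over $E$ consists of the subgroups of $E$ of rank at most $c(J)$ whose $r$ projections are all infinite. This set is closed under commensurability, so Lemma \ref{lem:abelian} applies.
\end{proof}

\subsection{Cycles in the top degree}
We now prepare the input for Proposition \ref{prop:lower}. The second case of the proof refines the lower bound $\cd_{\cF_k}(\Z^\rho)\geq\rho+k$, for $\rho>k$, of Le\'on \'Alvarez \cite{LA24}.

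\begin{proposition}\label{prop:cycles}
Let $J$ be nonempty and $k$-admissible, and suppose that its indefinite components are minimal. Then there are a subgroup $A\leq W_J$ and families $\cH_0\subseteq\cH$ in $A$, with models $X_0\subseteq X$, such that:
\begin{enumerate}
\item $\cH\setminus\cH_0\subseteq\cU_J$, and every member of $\cH$ lies in a member of $\cH\setminus\cH_0$;
\item if $H\in\cH\setminus\cH_0$ and $H\leq K\leq A$ with $K\in\cF_k$, then $K\in\cH\setminus\cH_0$;
\item for $m=\rho(J)+c(J)$ there are $u\in H^m(X/A,X_0/A;\Z)$ and $\alpha\in H_m(X/A;\Z)$ with $u(\alpha)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\rho=\rho(J)$.

\medskip
\noindent\textbf{Case $\rho\leq k$.} Here $J$ has $\rho$ components $I_j$, all indefinite. Choose $C_j\leq\Phi_j\leq W_{I_j}$ as in Lemma \ref{lem:commutator} and put $A=\prod_j\Phi_j$. Let $\cH$ consist of the subgroups whose $j$th projection is conjugate in $\Phi_j$ into $C_j$ for every $j$. Let $\cH_0$ consist of the members of $\cH$ with at least one trivial projection. Property (1) follows from Lemma \ref{lem:conj}(3). In (2), the $j$th projection of $K$ is cyclic and meets a conjugate of the maximal cyclic subgroup $C_j$ nontrivially, so it lies in that conjugate.

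Let $T_j$ be a Cayley tree of $\Phi_j$. As in \cite{JPL06}, form $X_j$ by attaching a cone to the axis of each conjugate of $C_j$. Then $X_j$ is contractible, and a nontrivial subgroup of a conjugate of $C_j$ fixes exactly one point. So $X=\prod_jX_j$ is a model for $\cH$. Let $X_0$ be the set of points whose $j$th coordinate lies in $T_j$ for some $j$. A subgroup outside $\cH_0$ fixes no point of $X_0$. The fixed set of a member of $\cH_0$ is a finite union of subcomplexes, all of whose intersections are products of contractible complexes. Thus $X_0$ is a model for $\cH_0$.

The space $X_j/\Phi_j$ is the graph $T_j/\Phi_j$ with one $2$-cell attached along a generator of $C_j$. This cell is a cycle, because $C_j\leq[\Phi_j,\Phi_j]$. The product of these $2$-cells is a cycle $\alpha$ of degree $2\rho$, and it is the only cell of $X/A$ outside $X_0/A$. Let $u$ be dual to it.

\medskip
\noindent\textbf{Case $\rho>k$.} Take the translation subgroup in each affine component and a full cyclic subgroup in each indefinite one. Their product is isomorphic to $\Z^\rho$. An element of it is full in $W_J$ if all its projections are nontrivial. Choose linearly independent full elements $e_1,\dots,e_\rho$, and let $A$ be the group they generate. For $1\leq i\leq k+1$ put
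\[
K_i=\langle e_j\mid j\leq k+1,\ j\neq i\rangle .
\]
These are full subgroups of rank $k$, and direct summands of $A$. Let $\cH$ be the family they generate, and let $\cH_0=\cH\cap\cF_{k-1}$. Then $\cH\setminus\cH_0$ consists of the subgroups of finite index in some $K_i$, and (1) and (2) follow.

Let $\R_j$ be a line on which $e_j$ acts as the unit translation and the other basis elements act trivially. Using joins, put
\[
X=(\R_1*\dots*\R_{k+1})\times\R_{k+2}\times\dots\times\R_\rho .
\]
A subgroup has a fixed point exactly when it lies in some $K_i$. Its fixed set is then the product of a join of lines with a Euclidean space. So $X$ is a model for $\cH$, and
\[
X/A=(S^1*\dots*S^1)\times(S^1)^{\rho-k-1}=S^{2k+1}\times(S^1)^{\rho-k-1}
\]
is a closed orientable manifold of dimension $\rho+k$. Let $\alpha$ be its fundamental class. Replacing $X$ by a mapping cylinder, we may assume that it contains a model $X_0$ for $\cH_0$. The family $\cH_0$ is closed under commensurability, so Lemma \ref{lem:abelian} gives $\cd_{\cH_0}(A)\leq\rho+k-1$. Hence $H^{\rho+k}(X_0/A;\Z)=0$, and the class dual to $\alpha$ lifts to the required relative class $u$.
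\end{proof}

\section{Reducing to the two cases}\label{sec:reduction}

\begin{definition}
Let $H\in\cF_k$ and write $\Pc(H)=gW_Tg^{-1}$. The \emph{type} $\tau(H)$ is $T^\infty$ if $\rho(T)>k$, and is the union of the indefinite components of $T$ if $\rho(T)\leq k$. We put $\sigma(H)=gW_{\tau(H)}g^{-1}$.
\end{definition}

By Lemma \ref{lem:conj}(2), $\tau(H)$ and $\sigma(H)$ do not depend on the choice of $g$ and $T$. The type is $k$-admissible and invariant under conjugation, and $\sigma$ is equivariant.

\begin{lemma}\label{lem:monotone}
If $H\leq K$ lie in $\cF_k$, then $\tau(H)\subseteq\tau(K)$. If the two types are equal, then $\sigma(H)=\sigma(K)$.
\end{lemma}

\begin{proof}
After conjugating, $\Pc(K)=W_U$. The projection of $K$ to each non-spherical component of $W_U$ is full and virtually abelian. By Lemma \ref{lem:hull}, the projection of $H$ to that component is either finite or full. Hence $\Pc(H)=W_{J}\times P$, where $J$ is a union of components of $U^\infty$ and $P$ is a finite parabolic subgroup of $W_{U\setminus J}$. In particular $\sigma(H)=W_{\tau(H)}$, while $\sigma(K)=W_{\tau(K)}$.

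If $\rho(U)>k$, then $\tau(H)\subseteq J\subseteq U^\infty=\tau(K)$. Otherwise $\rho(J)\leq\rho(U)\leq k$, and the two types are the indefinite parts of $J$ and of $U$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $J$ be $k$-admissible. As sets of subgroups of $W_J\times W_{J^\perp}$,
\[
\{H\in\cF_k\mid\tau(H)=J,\ \sigma(H)=W_J\}=\cU_J\times\cP_{k-c(J)}(J^\perp).
\]
\end{lemma}

\begin{proof}
A group on the left normalizes $W_J$, so it lies in $W_J\times W_{J^\perp}$ by Theorem \ref{thm:deodhar}. Let $H$ be a subgroup of this product, with projections $H_1$ and $H_2$. Then $\Pc(H)=\Pc(H_1)\times\Pc(H_2)$. If $H$ belongs to the right hand side, then $H_1\in\cF_{c(J)}$ by Lemma \ref{lem:hull}, and $H_2\in\cF_{k-c(J)}$. So in proving the equality we may assume $H\in\cF_k$.

If $\rho(J)>k$, the condition on the left says that $\Pc(H)$ is the product of $W_J$ and a finite group. That is, $H_1$ is full and $H_2$ is finite. If $\rho(J)\leq k$, the condition says that $H_1$ is full and that $\Pc(H_2)$ is conjugate to some $W_U$, where $U$ has no indefinite component and $\rho(J)+\rho(U)\leq k$. In both cases this is the condition on the right.
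\end{proof}

\begin{proposition}\label{prop:upper}
For every $k$-admissible $J$ we have $\pd\Z[\tau^{-1}(J)]\leq d_k(J)$. Consequently $\cd_{\cF_k}(W)\leq\max_Jd_k(J)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:monotone}, we may apply Lemma \ref{lem:induce} to the map $\sigma$ on $\tau^{-1}(J)$. Its target is the set of conjugates of $W_J$, and the stabilizer of $W_J$ is $W_J\times W_{J^\perp}$. Lemmas \ref{lem:fiber} and \ref{lem:product} give
\[
\pd\Z[\tau^{-1}(J)]\leq\pd\Z[\cU_J]+\pd\Z[\cP_{k-c(J)}(J^\perp)].
\]
This is at most $d_k(J)$ by Propositions \ref{prop:fullupper} and \ref{prop:parabolic}. The second claim follows from Lemma \ref{lem:filter}.
\end{proof}

A slightly different decomposition compares the dimension with $\vcd(W)$. Since $W_J$ contains $\Z^{\rho(J)}$, every essential $J$ satisfies
\begin{equation}\label{eq:vcd}
\rho(J)+\vcd(W_{J^\perp})\leq\vcd(W).
\end{equation}

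\begin{proposition}\label{prop:vcd}
We have $\vcd(W)-k\leq\cd_{\cF_k}(W)\leq\vcd(W)+k$.
\end{proposition}

\begin{proof}
For $H\in\cF_k$ with $\Pc(H)=gW_Tg^{-1}$, put $\tau'(H)=T^\infty$ and $\sigma'(H)=gW_{T^\infty}g^{-1}$. The proof of Lemma \ref{lem:monotone} applies to $\tau'$ and $\sigma'$. For every essential $J$, the fiber of $\sigma'$ over $W_J$ is $\cU_J\times\cP_0(J^\perp)$, as in the first case of Lemma \ref{lem:fiber}. The proof of Proposition \ref{prop:upper} now gives
\[
\cd_{\cF_k}(W)\leq\max_{J\text{ essential}}\bigl(\rho(J)+c(J)+\vcd(W_{J^\perp})\bigr),
\]
which is at most $\vcd(W)+k$ by \eqref{eq:vcd}.

For the other inequality, let $\Gamma\leq W$ be torsion-free of finite index. Restrict to $\Gamma$ a projective resolution of $\Z[\cF_k]$ of minimal length that is supported on $\cF_k$, and evaluate it at $\Gamma/1$. This resolves $\Z$ by summands of direct sums of modules $\Z[\Gamma/H]$ with $H\in\cF_k$. Each such $H$ has cohomological dimension at most $k$, so these modules have projective dimension at most $k$ over $\Z\Gamma$. Hence $\cd(\Gamma)\leq\cd_{\cF_k}(W)+k$.
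\end{proof}

\section{Bredon cohomology in the top degree}\label{sec:bredon}

It remains to see that the bound in Proposition \ref{prop:upper} is attained. As in the computation for $3$-manifold groups in \cite[Section 9]{JLS21}, the exact value is decided by the surjectivity of a restriction map at the top of a long exact sequence.

\begin{proposition}\label{prop:sharp}
Let $\mu$ be the maximum of $d_k(J)$ over all $k$-admissible $J$. Then $\cd_{\cF_k}(W)\geq\mu$.
\end{proposition}

\begin{proof}
Choose $J$ with $d_k(J)=\mu$. Replace each indefinite component of $J$ by a minimal indefinite subset. This preserves $\rho(J)$ and admissibility, and can only enlarge $J^\perp$. By Proposition \ref{prop:parabolic} it does not decrease $d_k(J)$. So we may assume that the indefinite components of $J$ are minimal. By Lemma \ref{lem:monotone},
\[
\cG=\{H\in\cF_k\mid\tau(H)\subseteq J\}
\]
is a family.

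\medskip
\noindent\textbf{Claim:} $\cd_\cG(W)\geq\mu$.
\medskip

If $J$ is empty, then $\cG=\cP_k(S)$ and $\mu=\lambda_k(S)$, so the claim is Proposition \ref{prop:parabolic}. Otherwise take $A$, $\cH_0$ and $\cH$ from Proposition \ref{prop:cycles}, and put
\[
B=W_{J^\perp},\qquad\cP=\cP_{k-c(J)}(J^\perp),\qquad\cS=(\cH\setminus\cH_0)\times\cP .
\]
We check the hypotheses of Proposition \ref{prop:lower} for the restriction $\cG'$ of $\cG$ to $A\times B$.

By Proposition \ref{prop:cycles}(1) and Lemma \ref{lem:fiber}, every $H\in\cS$ has $\tau(H)=J$ and $\sigma(H)=W_J$. Every member of $\cH\times\cP$ lies in a member of $\cS$. Hence $\cH\times\cP\subseteq\cG'$.

Next let $H\in\cS$ and $H\leq K\in\cG'$. Then $J=\tau(H)\subseteq\tau(K)\subseteq J$, so $\tau(K)=J$ and $\sigma(K)=W_J$ by Lemma \ref{lem:monotone}. Lemma \ref{lem:fiber} gives $p_B(K)\in\cP$, and Proposition \ref{prop:cycles}(2) gives $p_A(K)\in\cH\setminus\cH_0$. Thus $K\in\cS$, which shows that $\cG'\setminus\cS$ is a family.

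Propositions \ref{prop:lower}, \ref{prop:cycles}(3) and \ref{prop:parabolic} now yield
\[
\cd_\cG(W)\geq\cd_{\cG'}(A\times B)\geq\rho(J)+c(J)+\lambda_{k-c(J)}(J^\perp)=\mu,
\]
and the claim is proved.

\medskip
Choose a module $M$ with $\Ext^\mu(\Z[\cG],M)\neq0$. From \eqref{eq:ses} we get an exact sequence
\[
\Ext^\mu(\Z[\cF_k],M)\to\Ext^\mu(\Z[\cG],M)\to\Ext^{\mu+1}(\Z[\cF_k\setminus\cG],M).
\]
The set $\cF_k\setminus\cG$ is a union of fibers of $\tau$. By Lemma \ref{lem:filter} and Proposition \ref{prop:upper}, we have $\pd\Z[\cF_k\setminus\cG]\leq\mu$. So the last group vanishes, the first map is onto, and $\Ext^\mu(\Z[\cF_k],M)\neq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:upper} and \ref{prop:sharp} give $\cd_{\cF_k}(W)=\mu$. If $\mu\geq2$, the statement about the geometric dimension follows from Lemma \ref{lem:basic}(2). Suppose $\mu\leq1$. Every nonempty $k$-admissible set has $d_k(J)\geq2$, so all members of $\cF_k$ have empty type. Hence $\cF_k=\cP_k(S)$, and Proposition \ref{prop:parabolic} gives $\gd_{\cF_k}(W)=\mu$.
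\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
If $\gdfin(H)\leq k$ for every $H$ in a family $\cF\supseteq\cF_0$, then $\gdfin(G)\leq\gd_\cF(G)+k$ \cite[Proposition 5.1]{LW12}. This gives the first inequality. The third holds for every virtually torsion-free group.

If $\vcd(W)+k\geq3$, the second inequality follows from Proposition \ref{prop:vcd} and Lemma \ref{lem:basic}(2). It is trivial if $W$ is finite. In the remaining case $\vcd(W)=k=1$, so $W$ is virtually free and acts properly on a tree. Attaching $2$-cells to this tree gives a model for $E_{\cF_1}W$ \cite{JPL06}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vc}]
An essential set $J$ fails to be $1$-admissible exactly when it consists of one affine component with two elements, that is, when $W_J$ is infinite dihedral. We have $d_1(\emptyset)=\lambda_1(S)$, and $d_1(J)=\rho(J)+1+\vcd(W_{J^\perp})$ for every other $1$-admissible $J$. This proves the formula. Statements (1)--(3) follow from it, since $m\leq n$ by \eqref{eq:vcd} and $n-1\leq\cdvc(W)\leq n+1$ by Proposition \ref{prop:vcd}.
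\end{proof}

\begin{remark}
Table \ref{table} lists some examples. There $\Delta_d$, for $d=2,3$, is the reflection group of a compact simplex in $\mathbb{H}^d$. Its diagram is minimal indefinite, and its complex $L_1$ is the boundary of a $d$-simplex. Passing to $D_\infty\times\Delta_d$ joins this complex with an edge.
\end{remark}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$W$ & $\vcd(W)$ & $\lambda_1(S)$ & $m$ & $\cdvc(W)$\\
\hline\hline
$\Z/2*\Z/2*\Z/2$ & $1$ & $2$ & $1$ & $2$\\ \hline
$\widetilde A_2$ & $2$ & $2$ & $2$ & $3$\\ \hline
$\Delta_2$ & $2$ & $2$ & $1$ & $2$\\ \hline
$D_\infty\times\Delta_2$ & $3$ & $2$ & $2$ & $3$\\ \hline
$D_\infty\times\Delta_3$ & $4$ & $3$ & $2$ & $3$\\ \hline
\end{tabular}
\medskip
\caption{Virtually cyclic dimension of some Coxeter groups.}
\label{table}
\end{table}

\end{document}
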